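\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathscr I}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Generic singularities of smooth frontal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generic singularities of smooth real frontal surfaces with no assumption on the corank. Consider the $C^\infty$ isotropic maps from a surface to a symplectic $4$-manifold, or the $C^\infty$ integral maps to a contact $5$-manifold. We prove that those whose only singularities are open Whitney umbrellas form an open and dense set in the Whitney $C^2$ topology. This is Givental's density conjecture in the $C^2$ topology. We deduce that every smooth frontal surface is a $C^2$ limit, together with its Legendrian lift, of frontals with only cuspidal edges, swallowtails and folded Whitney umbrellas. Finally, we obtain $C^\infty$ approximation on compact surfaces when each corank $2$ point is either flat or has a quadratic part spanning a plane.
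\end{abstract}

\maketitle

\section{Introduction}

Frontals are the singular surfaces on which differential geometry can still be done. A map from a surface $N$ to a $3$-manifold $M$ is a frontal if it lifts to an integral map $N\to PT^*M$, and it is a wave front if the lift is an immersion. A generic wave front has only cuspidal edges and swallowtails \cite{AGV}. For frontals one must add the folded Whitney umbrella, or cuspidal cross cap. Fujimori, Saji, Umehara and Yamada showed that these three are the generic singularities of maximal surfaces \cite{FSUY}. It is natural to ask whether they are generic among all frontal surfaces. Thom's transversality theorem does not decide this, because the lift satisfies a nonlinear differential equation which is singular wherever the differential of the lift vanishes.

The question goes back to Givental \cite{Givental}, who discovered the open Whitney umbrella and conjectured that the isotropic maps of a surface to a symplectic $4$-manifold with no other local singularities are $C^\infty$ dense; see also \cite{IshikawaProblems}. These maps have since become important in the study of polynomial and rational convexity \cite{NS,SS}. Density is known among maps of corank at most $1$, by the work of Givental and, in all dimensions, of Ishikawa \cite{Ishikawa92,Ishikawa05}. The same restriction on the corank underlies Ishikawa's stability theory \cite{Ishikawa96,Ishikawa05} and the Thom-Mather theory of frontals of Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha \cite{MNO}.

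In this paper we remove the restriction, for real surfaces and the $C^2$ topology. We prove that \emph{the maps with only open Whitney umbrellas are open and dense, in the Whitney $C^2$ topology, among all smooth isotropic or integral maps of a surface} (Theorem \ref{main}). This is the coarsest $C^r$ topology in which they form an open set. It follows that \emph{every smooth frontal surface is a $C^2$ limit of frontals with only the three singularities above} (Theorem \ref{frontals}). We make no analyticity or finite determinacy assumption: the set of corank $2$ points may contain curves, Cantor sets or open sets.

Section \ref{prelim} collects the definitions. In Section \ref{corank1} we show that two isotropic maps can be glued along a circle if both are close to a map of corank at most $1$ there. In Section \ref{model} we treat maps which are close to a quadratic one. We discard such a map on a disc and replace it by a map without corank $2$ points, while controlling the corank $2$ points outside. Section \ref{density} applies this to many small overlapping discs and proves the main theorems. Section \ref{higher} deals with approximation of higher order.

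We do not prove the conjecture in the $C^\infty$ topology for all maps. The cases in which we reach that topology are given in Theorem \ref{smooth}.

\section{Frontal and isotropic maps}\label{prelim}

All manifolds and maps are real and of class $C^\infty$. Throughout, $N$ is a surface without boundary, not necessarily compact or orientable, and $W$ is either a symplectic $4$-manifold or a contact $5$-manifold.

\begin{definition}
A map $f\colon N\to W$ is \textbf{isotropic} if it pulls back the symplectic form to zero, and \textbf{integral} if $df$ takes values in the contact distribution. In either case we denote the set of these maps by $\I(N,W)$, and we write
\[Z(f)=\{a\in N: df_a=0\}\]
for the set of corank $2$ points. A \textbf{frontal} is the composition of an integral map $N\to PT^*M$, called its \textbf{lift}, with the projection to the $3$-manifold $M$.
\end{definition}

On $\R^4=\R^2\oplus\R^2$ we use coordinates $(q_1,p_1,q_2,p_2)$ and the forms $\lambda=p_1\,dq_1+p_2\,dq_2$ and $\omega=d\lambda$. In Darboux coordinates an integral map is a pair $(f,z)$, where $f$ takes values in $\R^4$ and $dz=f^*\lambda$. Then $f$ is isotropic and has the same rank as $(f,z)$. On $PT^*M$ we choose the coordinates so that the projection is $(q_1,q_2,z)$.

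\begin{remark}\label{lifting}
Let $(f,z)$ be integral on a disc, and let $f'$ be isotropic and equal to $f$ outside a smaller disc. The closed form $f'^*\lambda$ has a unique primitive which agrees with $z$ outside the smaller disc. Hence it is enough to carry out local constructions for isotropic maps to $\R^4$.
\end{remark}

\begin{example}
The maps $(x^2,x^3,y^2,y^3)$ and $(x^3,y^3,x^2y,-3xy^2)$ are isotropic and have an isolated corank $2$ point. The isotropic map $y^2(\cos x,\sin x,\cos x,-\sin x)$ has corank $2$ along a line. Composing these with arbitrary smooth maps $\R^2\to\R^2$ gives isotropic maps with much wilder sets $Z(f)$.
\end{example}

\begin{definition}
A map $f\in\I(N,W)$ has an \textbf{open Whitney umbrella} at $a$ if $\ker df_a$ is a line $\R\xi$ and the linear map $v\mapsto d^2f_a(\xi,v) \bmod \im df_a$ is injective.
\end{definition}

This does not depend on coordinates. The property of being either an immersion or an open Whitney umbrella at a point is an open condition on the $2$-jet.

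Let $f$ be isotropic with $df_a\neq0$. After a linear symplectic change of the target, we may use $q_1\circ f$ as a coordinate near $a$. This gives the \textbf{prenormal form}
\begin{equation}\label{prenormal}
f(x,y)=(x,p_1,G),\qquad G=(q,p),\qquad \partial_yp_1=\partial_x(pq_y)-\partial_y(pq_x),
\end{equation}
where the last equation says that $f^*\omega=0$. Its right-hand side equals $p_xq_y-p_yq_x$. Hence the singular points of $f$ are the zeros of $G_y$, and the open Whitney umbrellas are the nondegenerate zeros. The next lemma recovers Givental's normal form \cite{Givental}, so our definition agrees with the usual one.

\begin{lemma}\label{normal form}
Let $(f,z)$ be an integral germ with an open Whitney umbrella.
\begin{enumerate}
\item There exist $S\in\Sp(4,\R)$, arbitrarily close to the identity, such that $(q_1,q_2)\circ Sf$ is a fold.
\item If $(q_1,q_2)\circ f$ is a fold, the frontal $(q_1,q_2,z)$ is $\mathscr A$-equivalent to the folded Whitney umbrella $(x,y^2,xy^3)$, and $f$ is symplectically equivalent to $(x,\frac23y^3,y^2,xy)$.
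\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane spanned by $\im df$ and $d^2f(\xi,\xi)$. The map in (1) is a fold when $S\Pi$ is transverse to $\{q_1=q_2=0\}$. Every plane has a Lagrangian complement, so this holds on a nonempty Zariski open subset of $\Sp(4,\R)$.

For (2), we may assume $(q_1,q_2)=(x,y^2)$. Since $z_y=2yp_2$, Whitney's lemma on even functions gives $z=k(x,y^2)+y^3h(x,y^2)$. Replace $z$ by $z-k(q_1,q_2)$. Then $G_y=(2y,\frac32h+O(y^2))$, so $h(0)=0$ and $h_x(0)\neq0$. Taking $\frac32h$ as the first coordinate in the source and the target gives $z=\frac23xy^3$. All these changes of $(q_1,q_2,z)$ induce symplectomorphisms of $\R^4$, and $p_1,p_2$ are determined by $dz=f^*\lambda$.
\end{proof}

\section{Modifications of corank $1$ maps}\label{corank1}

We need a stronger form of the known density theorem in corank $1$. The perturbation of a map must be accompanied by perturbations of all nearby maps.

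For an open set $B\subseteq\R^2$, we write $\I(B)=\I(B,\R^4)$. Convergence and closeness in $\I(B)$ refer to uniform convergence of all derivatives on compact sets. We fix a translation invariant metric $d$ for this topology on $C^\infty(B,\R^4)$.

\begin{definition}
Let $F,F'\in\I(B)$ and let $U\subseteq B$ be open. We say that $F'$ is a \textbf{robust modification} of $F$ in $U$ if there is a compact set $L\subset U$ with the following property. For every sequence $f_n\to F$ in $\I(B)$, there is a sequence $f'_n\to F'$ in $\I(B)$ such that $f'_n=f_n$ outside $L$ for large $n$.
\end{definition}

In particular $F'=F$ outside $L$. A finite succession of robust modifications in $U$ is again one.

\begin{proposition}\label{robust}
Let $F\in\I(B)$ and let $U\subseteq B\setminus Z(F)$ be open. Let $C\subseteq K\subset U$ be compact sets, with $C$ of measure zero. There are robust modifications of $F$ in $U$, arbitrarily close to $F$, whose singular points in $K$ are open Whitney umbrellas and do not lie on $C$.
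\end{proposition}

\begin{proof}
Cover $K$ by finitely many small compact sets $K_i\subseteq K$. For each of them, choose affine symplectic coordinates on $\R^4$ and a chart $(q_1\circ F,y)$ in $U$ whose image contains $R=[-3,3]^2$ and which sends $K_i$ into $(-1,1)^2$. These properties persist when $F$ is replaced by a nearby map, and the desired conclusion is an open condition. We may therefore treat one $K_i$ at a time, and we assume $K\subset(-1,1)^2$. If $f_n\to F$, the charts $(q_1\circ f_n,y)$ converge to $(q_1\circ F,y)$. So we may also assume that $F$ and all $f_n$ are in the prenormal form \eqref{prenormal} on $R$. Write $F=(x,p_1,G)$.

For $H=(q,p)\colon R\to\R^2$, set
\[A(H)(x)=\int_{-3}^3pq_y\,dy.\]
Suppose that $H'=H$ outside a compact subset of the interior of $R$, and that $A(H')=A(H)$. Given an isotropic map $(x,p_1,H)$, integrate \eqref{prenormal} from $y=-3$ to obtain an isotropic map $(x,p_1',H')$. Near $y=3$ we have $p_1'-p_1=\frac{d}{dx}(A(H')-A(H))=0$, so the two maps agree near $\partial R$. Thus any such operation $H\mapsto H'$ which is continuous near $G$ and has a fixed support gives a robust modification.

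Let $J=[3/2,5/2]$, and let $\chi(y)\geq0$ be positive exactly on the interior of $J$. We call $x\in(-3,3)$ \emph{active} if $G(x,\cdot)$ is not constant on $J$. The active points form an open set, on which errors in $A$ can be corrected as follows.

\smallskip\noindent\emph{Correction.}
Let $I$ be a compact set of active points, and let $H,H^*$ be close to $G$, with $e=A(H)-A(H^*)$ supported in $I$. Put $V=\chi\cdot(-p_y,q_y)$, computed from the components of $G$. For a function $\mu(x)$ we have
\[A(H^*+\mu V)=A(H^*)+\ell\mu+m\mu^2,\]
where $m=A(V)$ and $\ell$ is close to $\int\chi|G_y|^2dy$, which is positive near $I$. Define
\[\mu=\frac{2e}{\ell+\sqrt{\ell^2+4me}}\]
near $I$, and $\mu=0$ elsewhere. Then $A(H^*+\mu V)=A(H)$. The term $\mu V$ is supported in $I\times J$, depends continuously on $(H,H^*)$ and vanishes when $H=H^*$.

We now make three arbitrarily small modifications, calling the result $G$ each time.

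\smallskip\noindent\emph{Step 1: both $(-2,-1)$ and $(1,2)$ contain active points.}
Suppose that $(1,2)$ contains none. Choose a function $\tau(x,y)$ which equals $y$ outside a compact subset of the interior of $(1,2)\times J$, maps $(1,2)\times J$ into $J$, and is constant on a small open rectangle $R_0$. Let $b\not\equiv0$ have compact support in $R_0$, and put
\[H'(x,y)=H(x,\tau(x,y))+\varepsilon(b(x,y),0).\]
The substitution does not change $A$. Neither does the second term, because on $R_0$ the second component of $H'$ does not depend on $y$. Since $G_y=0$ on $(1,2)\times J$, we have $G'=G+\varepsilon(b,0)$. This map is close to $G$ and has active points in $(1,2)$. The other interval is treated in the same way.

\smallskip\noindent\emph{Step 2: every point of $[-1,1]$ is active.}
Choose nondegenerate compact intervals $I_-\subset(-2,-1)$ and $I_+\subset(1,2)$ of active points. Let $\theta(x)$ be supported in $(-2,2)$, equal to $1$ on $[-1,1]$, and equal to $0$ or $1$ outside $I=I_-\cup I_+$. For a large integer $k$, put
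\[\varphi=\chi(y)\sin ky,\qquad \psi=c_k\chi(y)\cos ky,\]
where $c_k=O(1/k)$ is chosen so that $\int\psi\varphi'dy=1$. For $H=(q,p)$ define
\[u(x)=\int p\varphi'dy,\qquad v(x)=\int\psi q_y\,dy,\qquad
H^*=\Big(q+\varepsilon\theta\varphi,\ p-\frac{\varepsilon\theta u}{\varepsilon+v}\psi\Big).\]
Provided that $|v|<\varepsilon$, direct calculation gives
\[A(H^*)-A(H)=\frac{\varepsilon^2\theta(1-\theta)u}{\varepsilon+v},\]
which is supported in $I$.

Take $H=G$. Integration by parts shows that every $C^j$ norm of $u$ and $v$ decreases faster than any power of $k$. Choose $j_k\to\infty$ so slowly that $\|u\|_{C^{j_k}}+\|v\|_{C^{j_k}}\leq k^{-2j_k}$, and set $\varepsilon=k^{-j_k}$. Then $u/\varepsilon$, $v/\varepsilon$, $\varepsilon\varphi$ and $\varepsilon\psi$ all tend to zero in $C^\infty$, so $G^*\to G$.

Now fix a large $k$ and the corresponding $\varepsilon$. The operation $H\mapsto H^*$ is defined and continuous near $G$. Followed by the correction on $I$, it gives a robust modification. For $x\in[-1,1]$, the first component $q^*$ of the modified $G$ satisfies $\int\psi q^*_ydy=v+\varepsilon\neq0$. Hence $x$ is active.

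\smallskip\noindent\emph{Step 3.}
By Sard's theorem there is an arbitrarily small $c\in\R^2$ such that $-c$ is a regular value of $G_y$ outside the null set $G_y(C)$. Let $\zeta$ be supported in $(-1,1)^2$ and equal to $1$ near $K$. Put $H^*=H+\zeta yc$ and apply the correction on $[-1,1]$. Near $K$ this replaces $G_y$ by $G_y+c$, whose zeros are nondegenerate and miss $C$.
\end{proof}

From now on $D_s$ is the open disc of radius $s$ centred at the origin, $B=D_4$ and $C=\partial D_2$.

\begin{proposition}[Gluing]\label{gluing}
Let $F\in\I(B)$. Suppose that the annulus $U=D_{2+w}\setminus\overline D_{2-w}$, with $0<w<1$, satisfies $Z(F)\cap\overline U=\emptyset$. Let $f_n\to F$ and $h_n\to F$ in $\I(B)$, and let $\eta>0$. For large $n$ there exists $g_n\in\I(B)$ such that $d(g_n,F)<\eta$ and
\[g_n=h_n\text{ on }D_{2-w},\qquad g_n=f_n\text{ outside }D_{2+w},\qquad Z(g_n)\cap\overline U=\emptyset.\]
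\end{proposition}

\begin{proof}
By Proposition \ref{robust}, there is a robust modification $F'$ of $F$ in $U$ which is an immersion at the points of $C$, with $d(F',F)<\eta$ and $Z(F')\cap\overline U=\emptyset$. Let $f'_n\to F'$ and $h'_n\to F'$ be the modified sequences.

Let $U'\subset U$ be an annulus around $C$ on which $F'$ is an immersion. By Weinstein's neighbourhood theorem \cite{Weinstein}, $F'|_{U'}$ extends to a symplectic local diffeomorphism $\Phi$ from a neighbourhood of the zero section of $T^*U'$ to $\R^4$. On a smaller annulus, and for large $n$, the map $f'_n$ lifts through $\Phi$ to a Lagrangian embedding close to the zero section. Thus $f'_n=\Phi\circ\sigma_n\circ\phi_n$, where $\phi_n\to\mathrm{id}$ and $\sigma_n\to0$ is a closed $1$-form.

By Stokes' theorem on $D_2$, both $F'^*\lambda$ and $f_n'^*\lambda$ have zero integral over $C$. The form $\Phi^*\lambda$ differs from the canonical form of $T^*U'$ by a closed form, which therefore has zero period. It follows that $\sigma_n$ has zero period, so $\sigma_n=dS_n$ with $S_n\to0$. Likewise $h'_n=\Phi\circ dT_n\circ\psi_n$, with $T_n\to0$ and $\psi_n\to\mathrm{id}$.

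On a still smaller annulus, take a function $\theta$ equal to $0$ near the inner boundary and to $1$ near the outer one, and set
\[g_n=\Phi\circ d\big(\theta S_n+(1-\theta)T_n\big)\circ\big(\theta\phi_n+(1-\theta)\psi_n\big).\]
This map is isotropic. For large $n$ it extends by $h'_n$ inside and by $f'_n$ outside. Since $g_n\to F'$, it has the required properties.
\end{proof}

\section{Removing corank $2$ points near a quadratic map}\label{model}

Proposition \ref{gluing} does not apply when $F$ has corank $2$ points on $C$. To remove them we use the fact that, if $\gamma_1,\gamma_2$ are plane curves, $(\gamma_1\circ u,\gamma_2\circ v)$ is isotropic for arbitrary functions $u,v$. Reparametrising the two components of a curve independently is an idea from Allcock's proof of the isoperimetric inequality for the Heisenberg groups \cite{Allcock}. We need a version which is local and creates no corank $2$ points where there were none.

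\begin{lemma}\label{box}
Let $Q\subset B$ be the square $[-1,1]^2$ in some local coordinates $(x,y)$. Suppose that $F\in\I(B)$ has the form $(\Gamma(y),0)\in\R^2\oplus\R^2$ on $Q$. Let $b$ be a function supported in the interior of $Q$, and let $F'=F+(0,0,b,0)$. Given $f_n\to F$ in $\I(B)$, there exist $f'_n\to F'$ in $\I(B)$, equal to $f_n$ outside $Q$, such that
\[Z(f_n)\cap Q=\emptyset\implies Z(f'_n)\cap Q=\emptyset.\]
\end{lemma}

\begin{proof}
Choose $0<s_0<s_1<s_2<1$ with $\supp b\subset(-s_0,s_0)^2$. For $i=0,1$, choose $\theta_i\colon\R\to[0,1]$ equal to $1$ on $[-s_i,s_i]$ and to $0$ outside $(-s_{i+1},s_{i+1})$. Choose also $\sigma_i\colon\R\to\R$ which vanishes on $[-s_i,s_i]$, has positive derivative elsewhere, and is the identity outside $(-s_{i+1},s_{i+1})$. Put
\begin{align*}
\Psi(x,y)&=\big((1-\theta_1(y))x+\theta_1(y)\sigma_1(x),\ y\big),\\
\tau(x,y)&=(1-\theta_0(x))y+\theta_0(x)\sigma_0(y).
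\end{align*}
Given $f\in\I(B)$, write $\gamma(y)=f(0,y)=(\gamma_1(y),\gamma_2(y))$. Define $Tf=f$ outside $Q$, and
\[Tf=f\circ\Psi+\big(0,\ \gamma_2(\tau)-\gamma_2(y)+(b,0)\big)\quad\text{on }Q.\]
On $Q\setminus Q_1$, where $Q_1=[-s_1,s_1]^2$, this is the isotropic map $f\circ\Psi$. On $Q_1$ it equals
\[\big(\gamma_1(y),\ \gamma_2(\tau)+(b,0)\big).\]
Both components have rank at most $1$, because $\tau=0$ near $\supp b$. Hence $Tf\in\I(B)$. The operation $T$ is continuous, and $TF=F'$. If $Z(f_n)$ meets $Q$, we take $f'_n=Tf_n$.

We claim that $Z(Tf)\cap Q=\emptyset$ whenever $Z(f)\cap Q=\emptyset$ and $\gamma_1'$ has no zero on $[-s_2,s_2]$. On $Q_1$ this is clear. On $Q\setminus Q_1$ it is clear wherever $d\Psi$ is invertible. At the remaining points we have $\theta_1(y)=1$ and $|x|\leq s_1$. There $\theta_1'(y)=0$, so $\partial_y(f\circ\Psi)=\gamma'(y)\neq0$. This proves the claim.

Now suppose that $Z(f_n)\cap Q=\emptyset$. By Proposition \ref{robust}, we may change $f_n$ in the interior of $Q$ by less than $1/n$, preserving this condition, so that it is an immersion along $\{0\}\times[-s_2,s_2]$. The corresponding curve $\gamma$ then has $\gamma'\neq0$ on $[-s_2,s_2]$. Since $\Sp(4,\R)$ acts transitively on $\R^4\setminus\{0\}$, the map sending $(S,y)$ to the first $\R^2$-component of $S\gamma'(y)$ is a submersion. By parametric transversality, there is an $S_n$ within $1/n$ of the identity for which this component never vanishes. We take $f'_n=S_n^{-1}T(S_nf_n)$.
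\end{proof}

A \textbf{quadratic model} is an isotropic map $F=x^2e_1+2xye_2+y^2e_3$ with $e_i\in\R^4$. The zero map is allowed.

\begin{theorem}\label{disc}
Let $\mathscr M$ be a bounded set of quadratic models, and let $\eta>0$ and $0<\rho<1$. There exists $\eta'>0$ with the following property. If $f\in\I(B)$ and $d(f,F)<\eta'$ for some $F\in\mathscr M$, then there is a $g\in\I(B)$ such that
\begin{enumerate}
\item $g=f$ outside $D_3$, and $d(g,f)<\eta$;
\item $Z(g)\cap D_2=\emptyset$;
\item every point of $Z(g)$ is within distance $\rho$ of a point of $Z(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The closure of $\mathscr M$ is compact. Arguing by contradiction, it is enough to consider a sequence $f_n$ converging to a quadratic model $F$, and to construct $g_n$ for large $n$. The identity
\[0=\tfrac14\omega(F_x,F_y)=\omega(e_1,e_2)x^2+\omega(e_1,e_3)xy+\omega(e_2,e_3)y^2\]
shows that the $e_i$ span an isotropic subspace. We may thus assume that $F$ takes values in the Lagrangian plane $\Lambda=\{p_1=p_2=0\}$.

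We first find a map $F'\colon B\to\Lambda$, as close to $F$ as we wish, with $Z(F')\cap C=\emptyset$, together with a sequence $f'_n\to F'$ in $\I(B)$ such that $f'_n=f_n$ outside $D_3$ and $f'_n$ satisfies (3). There are three cases.

\smallskip\noindent\emph{Case 1: $Z(F)=\{0\}$.}
We take $F'=F$ and $f'_n=f_n$.

\smallskip\noindent\emph{Case 2: $Z(F)\neq\{0\}$ and $F\neq0$.}
After a rotation, $Z(F)$ contains the $x$-axis, so $e_1=e_2=0$. We may then assume $F=(y^2,0,0,0)$. Apply Lemma \ref{box} to two squares of diameter less than $\rho$ centred at $(\pm2,0)$. In each, use a small function $b$ whose differential does not vanish at the centre.

\smallskip\noindent\emph{Case 3: $F=0$.}
Near $C$ use polar coordinates, with $x$ the radius minus $2$ and $y$ the angle. Choose points $y_1,\dots,y_k$ in cyclic order on $C$, with consecutive points very close. Take disjoint closed arcs $J_i$ centred at the $y_i$, and a small $w>0$. We make these choices so that all the rectangles below have diameter less than $\rho/2$.

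Let $\beta_i(y)$ be supported in the interior of $J_i$, with $\beta_i'(y_i)\neq0$, and put $\beta=\sum\beta_i$. Let $\theta(x)$ be supported in $(-2w,2w)$ and equal to $1$ on $[-w,w]$. Apply Lemma \ref{box}, with the two factors $\R^2$ interchanged, to the disjoint rectangles $[-2w,2w]\times J_i$. This changes the limit map to
\[F_1=(\varepsilon\theta(x)\beta(y),0,0,0).\]

Choose a small $\nu>0$ such that $\beta'\neq0$ on each $[y_i-2\nu,y_i+2\nu]$. On the disjoint rectangles $[-w,w]\times[y_i+\nu,y_{i+1}-\nu]$, the map $F_1$ has the form $(\Gamma(y),0)$. Apply Lemma \ref{box} to them with $b=\varepsilon x\zeta_i$, where the cut-off function $\zeta_i$ equals $1$ near $\{0\}\times[y_i+2\nu,y_{i+1}-2\nu]$. The resulting limit $F'$ takes values in $\Lambda$ and is small with $\varepsilon$. At each point of $C$, either $\partial_yq_1$ or $\partial_xq_2$ is nonzero.

In each of the two rounds, a rectangle contains a corank $2$ point afterwards only if it contained one before. Hence $f'_n$ satisfies (3).

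\smallskip
We now finish the proof in all three cases. The differentials of $F'$ form a null subset of the $4$-dimensional space of linear maps $\R^2\to\Lambda$. So there are linear maps $L_n\to0$ such that $h_n=F'+L_n$ has no corank $2$ points. The maps $h_n$ are isotropic, since they take values in $\Lambda$. Apply Proposition \ref{gluing} to $F'$, $f'_n$ and $h_n$, with a thin annulus. The resulting $g_n$ satisfies $Z(g_n)\subseteq Z(f'_n)\setminus D_2$, which gives (2) and (3). If $d(F',F)$, $d(g_n,F')$ and $d(f_n,F)$ are all less than $\eta/3$, it also satisfies (1).
\end{proof}

\section{Density of open Whitney umbrellas}\label{density}

After rescaling, a smooth isotropic map is close to a quadratic model near each of its corank $2$ points. In general $Z(f)$ cannot be covered by disjoint discs of one small size, so we apply Theorem \ref{disc} in several rounds. Property (3) prevents later rounds from undoing the earlier ones.

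\begin{proposition}\label{compact}
Let $f\in\I(N,W)$, let $\Omega$ be an open neighbourhood of a compact set $K\subseteq N$, and let $r\geq2$ be an integer. If $r>2$, assume that the derivatives of $f$ of orders $1,\dots,r$ vanish on $Z(f)$. Then there are maps $g\in\I(N,W)$, equal to $f$ outside a fixed compact subset of $\Omega$ and arbitrarily $C^r$-close to $f$, such that $Z(g)\cap K=\emptyset$.
\end{proposition}

\begin{proof}
Fix a Riemannian metric on $N$ and a compact neighbourhood $K'\subset\Omega$ of $K$, and put $Z_0=Z(f)\cap K'$. Cover $f(Z_0)$ by finitely many compact sets, each inside a Darboux chart. For $a\in Z_0$, choose one of these sets containing $f(a)$, and denote by a bar the $\R^4$-component of a map in the corresponding chart. Identify $T_aN$ isometrically with $\R^2$. For $g$ close to $f$ and small $\delta>0$, define $g_{a,\delta}\in\I(B)$ by
\[g_{a,\delta}(v)=\delta^{-r}\big(\bar g(\exp_a\delta v)-\bar f(a)\big).\]
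By Taylor's formula, $d(f_{a,\delta},F_a)\to0$ as $\delta\to0$, uniformly in $a\in Z_0$. Here $F_a$ is the quadratic Taylor term if $r=2$, and $F_a=0$ if $r>2$. The $F_a$ form a bounded set of quadratic models.

Call a family $g^\delta\in\I(N,W)$ \emph{admissible} if it agrees with $f$ outside a fixed compact subset of $\Omega$ and
\begin{equation}\label{admissible}
\|g^\delta-f\|_{C^j}=o(\delta^{r-j})\qquad\text{for every }j\geq0.
\end{equation}
By the chain rule, this does not depend on the finitely many charts used to compute the norms. An admissible family converges to $f$ in $C^r$, and satisfies $d(g^\delta_{a,\delta},F_a)\to0$ uniformly in $a$.

Let $P$ be a maximal $\delta$-separated subset of $Z_0$. Comparing areas, the number of points of $P$ within $8\delta$ of a given one is bounded independently of $\delta$. Hence we can write $P=P_1\sqcup\dots\sqcup P_m$, with $m$ independent of $\delta$, so that the discs of radius $4\delta$ centred at the points of each $P_i$ are disjoint. Put $\rho=1/(4m)$.

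We construct admissible families $g_0^\delta=f,g_1^\delta,\dots,g_m^\delta$. Given $g_{i-1}^\delta$, apply Theorem \ref{disc} to $(g_{i-1}^\delta)_{a,\delta}$ for each $a\in P_i$. For any fixed $\eta$ this is possible once $\delta$ is small, uniformly in $a$. We can therefore do it with $\eta=\eta(\delta)\to0$. Undoing the rescaling gives $g_i^\delta$. The changes are supported in disjoint discs of radius $3\delta$, and their $C^j$ norms are $o(\delta^{r-j})$.

In the contact case, we define the new $z$-coordinate by Remark \ref{lifting}. Denoting new coordinates by primes, we have
\[d(z'-z)=(p'-p)\cdot dq'+p\cdot d(q'-q).\]
The right-hand side has $C^j$ norm $o(\delta^{r-j-1})$, and $z'-z$ is supported in a disc of radius $3\delta$. Thus $z'-z$ also satisfies \eqref{admissible}, and $g_i^\delta$ is admissible.

For small $\delta$, the exponential maps are $2$-Lipschitz on $D_{4\delta}$. By (3), each point of $Z(g_i^\delta)$ is then within $2\rho\delta=\delta/(2m)$ of a point of $Z(g_{i-1}^\delta)$. Suppose that $x_m\in Z(g_m^\delta)\cap K$. Going backwards, we find points $x_i\in Z(g_i^\delta)$, all within $\delta/2$ of $x_0\in Z(f)$. For small $\delta$ we have $x_0\in Z_0$, so $x_0$ is within $\delta$ of some $a\in P$, say $a\in P_i$. Then $x_i$ is within $3\delta/2$ of $a$. This contradicts (2) in the $i$-th round. Hence $g=g_m^\delta$ is the required map.
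\end{proof}

\begin{theorem}\label{main}
Let $N$ be a surface, and let $W$ be a symplectic $4$-manifold or a contact $5$-manifold. The maps whose singular points are all open Whitney umbrellas form an open and dense subset of $\I(N,W)$ in the Whitney $C^2$ topology.
\end{theorem}

\begin{proof}
The set is open, since it is defined by an open condition on $2$-jets. To prove density, cover $N$ by compact sets $K_1,K_2,\dots$ with a locally finite family of relatively compact neighbourhoods $\Omega_i$. Apply Proposition \ref{compact} with $r=2$ to each pair $(K_i,\Omega_i)$ in turn. Take each change so small that no corank $2$ point appears on the earlier sets $K_j$, and that the total change stays within a prescribed Whitney neighbourhood. The process stops near each point, and yields a smooth map of corank at most $1$.

Now repeat the procedure with Proposition \ref{robust} in place of Proposition \ref{compact}. For this, take the $\Omega_i$ to be discs whose closures are mapped into Darboux charts, and use Remark \ref{lifting} in the contact case.
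\end{proof}

\begin{remark}
The set is not $C^1$-open. Near an umbrella at the origin in prenormal form, $f_y$ vanishes at the origin. Let $\tau(x,y)$ vanish near $0$ and equal $y$ outside a compact set. Then $f(x,\delta\tau(x/\delta,y/\delta))$ converges to $f$ in $C^1$, and it has rank $1$ on an open set.
\end{remark}

\subsection{Generic frontal surfaces}
We use the classical genericity theorem for wave fronts (\cite{AGV}, \S21) in its local form. Let $K$ be a compact set on which the lift of a frontal surface is an immersion. An arbitrarily $C^\infty$-small change of the lift, supported in a given neighbourhood of $K$, leaves only cuspidal edges and swallowtails as singularities on $K$. This property persists under small changes of the lift.

\begin{theorem}\label{frontals}
Let $f\colon N\to M$ be any smooth frontal, with lift $\tilde f$. Every Whitney $C^2$ neighbourhood of $\tilde f$ contains the lift of a frontal whose singular points are all cuspidal edges, swallowtails or folded Whitney umbrellas.
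\end{theorem}

\begin{proof}
By Theorem \ref{main}, we may assume that $\tilde f$ is an immersion outside a closed discrete set of open Whitney umbrellas. Take a locally finite family of disjoint small discs centred at these points. Identify one of them with $B$, and let $F$ be the $\R^4$-component of $\tilde f$ on it.

By Lemma \ref{normal form}, there are $S_n\to\mathrm{id}$ in $\Sp(4,\R)$ such that $(q_1,q_2)\circ S_nF$ has a fold at the centre. Glue $h_n=S_nF$ to $f_n=F$ using Proposition \ref{gluing}. If the change is small enough, the result is still an immersion away from the centre. By Lemma \ref{normal form}, its frontal has a folded Whitney umbrella at the centre, and hence only cuspidal edges as singularities in a punctured neighbourhood.

Do this on every disc. Then apply the genericity theorem for wave fronts successively to a locally finite family of compact sets covering the complement of these neighbourhoods, with supports away from the umbrellas.
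\end{proof}

In particular, the hypotheses under which frontals are studied in \cite{MNO}, namely a nowhere dense singular set and corank at most $1$, hold on a $C^2$-dense set of real frontal surfaces.

\section{Approximation of higher order}\label{higher}

In the proofs of Theorems \ref{main} and \ref{frontals}, every change after the removal of the corank $2$ points is $C^\infty$-small. We now show that the least degenerate corank $2$ points can also be removed by $C^\infty$-small changes. We keep $(q_1,q_2)$ fixed, which makes the equation linear in $(p_1,p_2)$, as in Ishikawa's use of ramification modules \cite{Ishikawa96}.

We need the division lemma of Colin de Verdi\`ere and Vey \cite{CV}. If $Q$ is a nondegenerate quadratic form on $\R^2$, every smooth $2$-form germ at $0$ can be written as $k(Q)\,dx\wedge dy+da\wedge dQ$, with $k$ and $a$ smooth.

\begin{proposition}\label{morse}
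Let $f\in\I(N,W)$ have a corank $2$ point at which $f_{xx},f_{xy},f_{yy}$ span a plane. Then this point is isolated in $Z(f)$. On any sufficiently small disc around it, an arbitrarily $C^\infty$-small compactly supported change of $f$ in $\I(N,W)$ leaves no corank $2$ points.
\end{proposition}

\begin{proof}
We work with germs $(\R^2,0)\to(\R^4,0)$. As in the proof of Theorem \ref{disc}, we may assume that the plane is $\{p_1=p_2=0\}$. The quadratic parts of $q_1$ and $q_2$ are then independent, so some combination of them is nondegenerate. By a linear change and the Morse lemma, we may assume that $q_1$ is a nondegenerate quadratic form $Q$. Thus $dq_1\neq0$ away from $0$.

Let $\mathscr E$ be the space of $1$-form germs $a\,dQ+db$. It is closed under multiplication by functions of $Q$. Note that
\[d\big(c(Q)(x\,dy-y\,dx)\big)=2\big(c(Q)+Qc'(Q)\big)\,dx\wedge dy,\]
and that $2(tc)'=k$ has a smooth solution $c$ for any smooth $k$. By the division lemma and the Poincar\'e lemma, for each function germ $u$ we can choose a germ $c_u$ such that
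\[u\,dq_2\equiv c_u(Q)(x\,dy-y\,dx)\mod\mathscr E.\]

We claim that $c_m$ is not flat for some quadratic form $m$. Let $Q_2$ be the quadratic part of $q_2$. If $c_m$ is flat, we differentiate the congruence and compare terms of degree $2$. This gives $\{m,Q_2\}=\{m',Q\}$ for some quadratic form $m'$. Quadratic forms with the Poisson bracket form the Lie algebra $\mathfrak{sl}_2$, in which the image of $\operatorname{ad}X$ is the Killing orthogonal of $X$, for $X\neq0$. If every $c_m$ were flat, we would have $Q_2^\perp\subseteq Q^\perp$, contradicting independence.

Choose $u\in\{x,y,m\}$ such that $c_u$ has the least order, and choose $v\in\{x,y\}\setminus\{u\}$. The quotient $c_v/c_u$ is smooth. Put
\[a_2=v-(c_v/c_u)(Q)\,u.\]
Then $da_2(0)\neq0$ and $a_2\,dq_2\in\mathscr E$, so $a_1\,dq_1+a_2\,dq_2$ is closed for some $a_1$. On a fixed small disc, the maps $h_n=f+\frac1n(0,a_1,0,a_2)$ are isotropic, converge to $f$ and have no corank $2$ points. We glue them to $f$ by Proposition \ref{gluing}.
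\end{proof}

\begin{theorem}\label{smooth}
Let $N$ be compact, let $f\in\I(N,W)$ and let $2\leq r\leq\infty$. Suppose that at each point of $Z(f)$ one of the following holds:
\begin{enumerate}
\item all derivatives of $f$ of positive order at most $r$ vanish;
\item the second derivatives of $f$ span a plane.
\end{enumerate}
Then $f$ is a $C^r$ limit of maps in $\I(N,W)$ with only open Whitney umbrellas. If $W=PT^*M$, the approximation in Theorem \ref{frontals} also holds in $C^r$.
\end{theorem}

\begin{proof}
It is enough to treat finite $r$. The points of type (2) are isolated in $Z(f)$. Enclose them in at most countably many disjoint discs, each containing no other point of $Z(f)$. Apply Proposition \ref{morse} on the $i$-th disc, with a change of $C^{r+i}$ norm less than $2^{-i}\varepsilon$. The changes converge in $C^\infty$ and do not alter the jets of $f$ outside the discs. The limit therefore has only corank $2$ points of type (1). Apply Proposition \ref{compact} with $K=N$, and conclude as in Theorems \ref{main} and \ref{frontals}.
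\end{proof}

\begin{remark}
A counterexample to Givental's conjecture in the $C^\infty$ topology on a compact real surface would have to contain a corank $2$ point which is not flat and whose second derivatives span at most a line. Our argument does not exclude this. At a point of order $k$ it inserts a change of size $o(\delta^k)$ on a disc of radius $\delta$, and such a change need not be small in $C^{k+1}$.
\end{remark}

\end{document}
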